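\documentclass[12pt]{article}
\usepackage{amscd,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lm}{L_{\mathrm{mot}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\parskip=2mm

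\begin{center}
{\bf\Large Univalent universes in motivic homotopy theory: rigidity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $p$ be a univalent morphism in the Morel--Voevodsky category over $\C$ that is closed under binary products and identity types. We prove that every motivic space that belongs to $p$ and is defined over a countable subfield satisfies Suslin rigidity and is locally constant in the $h$-topology. Its rational motive therefore has weight zero, and its Betti realization is its space of $\C$-points.

In particular, no univalent universe contains $\Gm$, $\PP^1$, a motivic sphere of positive weight or the space of algebraic $K$-theory. Every constant space does belong to a univalent universe. Thus, among countably defined spaces and up to $h$-local equivalence, the univalent part of motivic homotopy theory consists exactly of the classical homotopy types.
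\end{abstract}

\tableofcontents

\section{Introduction}

A universe in a category $\mathcal C$ is a morphism $p:\wt U\to U$ together with a choice of its pullbacks. Voevodsky attached to it a C-system $CC(\mathcal C,p)$ in \cite{V15}. In \cite{V17} he showed that, for a locally cartesian closed $\mathcal C$, the presheaves of contexts on this C-system come from the iterated polynomial objects $I_p^n(U)$. Type constructors can then be obtained from pullback squares based on $p$, and the search for univalent models becomes a search for univalent morphisms that carry such squares.

Such morphisms exist in simplicial sets \cite{KL} and, by a theorem of Shulman \cite{Sh}, in a presentation of every $\infty$-topos. The question makes sense in any locally cartesian closed $\infty$-category. The principal example outside the $\infty$-topoi is the motivic category $\HH(k)$ of Morel and Voevodsky \cite{MV}.

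Since $\HH(k)$ is not an $\infty$-topos \cite{SO}, \cite{RS}, univalent morphisms cannot classify all of its morphisms. On the other hand, Gepner and Kock \cite{GK} found univalent morphisms in $\HH(k)$, one of them with fiber $\Gm$. These results leave room for a univalent model whose types include $\Gm$, $\PP^1$ or the spaces that represent motivic cohomology. We show that there is no such model over $\C$, and we identify what remains.

Call $p$ a univalent universe if it is univalent and closed under binary products and identity types. Call $F$ locally $p$-small if its diagonal is a pullback of $p$. Every fiber of $p$ is locally $p$-small. So is $U$ itself when $p$ is also closed under dependent sums and products.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and $p$ a univalent universe in $\HH(k)$. Let $F$ be a locally $p$-small motivic space that is defined over an algebraically closed subfield over which $k$ has infinite transcendence degree. Then:
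\begin{enumerate}
\item $F(k)\to F(L)$ is an equivalence for every algebraically closed field $L\supset k$,
\item the morphism from the constant presheaf with value $F(k)$ to $F$ is an $h$-local equivalence,
\item the rational motive of $F$ is $\bigoplus_i H_i(F(k),\Q)\otimes\Q[i]$,
\item if $k=\C$, the Betti realization of $F$ is equivalent to $F(\C)$.
\end{enumerate}
\end{theorem}

The paper has three parts. The first studies a universe over one curve, the second derives rigidity, and the third consists of examples.

In Section \ref{S.def} we give the definitions. In Section \ref{S.curve} we prove the only lemma on curves that uses univalence: a small family cannot be inhabited at one point of a curve and empty at all the others. In Section \ref{S.proj} we deduce that, over any algebraically closed field, a univalent universe contains neither $\Gm$ nor a smooth projective variety of positive dimension.

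For a general $F$, two sections over a curve may agree at infinitely many points without agreeing generically, and that lemma does not apply to them directly. In Sections \ref{S.fields} and \ref{S.rigid} we pass to the square of the curve and cut it by a line of transcendental slope. This isolates one point and proves (1). In Section \ref{S.h} we prove (2), and in Section \ref{S.real} we prove (3) and (4) and apply them to the standard motivic spaces.

In Section \ref{S.ex} we show that every constant space occurs, that the $h$-topology in (2) cannot be replaced by the Nisnevich topology, and that the assumption on the field of definition cannot be dropped. Two known facts that we need are recalled, with proofs, in the appendices.

Property (1) was discovered by Suslin \cite{Su} for $K$-theory with finite coefficients. It was extended in \cite{SV} to homotopy invariant presheaves with transfers and torsion coefficients prime to the characteristic, and its connection with the $h$-topology also comes from \cite{SV}. We follow Suslin in reducing to curves. We have no transfers and no torsion assumption, and univalence takes their place. The device of moving a section to the affine line by Nisnevich gluing is familiar from the work of Gabber and Morel \cite{CHK}, \cite{Mo}.

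Our classification is only up to $h$-local equivalence. We do not determine which individual rigid spaces belong to a univalent universe. Over fields of finite transcendence degree we obtain only the restrictions of Sections \ref{S.curve} and \ref{S.proj}.

We work in ZFC and use $\infty$-categories as in \cite{HTT}. Limits of spaces and of presheaves are homotopy limits.

\section{Universes and curves}

\subsection{Univalent universes and the sheaves $P(s,t)$}\label{S.def}

We fix an algebraically closed field $k$. Let $Sm$ be the category of smooth separated $k$-schemes of finite type. Every nonempty object of $Sm$ has a $k$-point.

A distinguished square is given by an open subscheme $W\subset Y$ and an \'etale morphism $f:Y'\to Y$ that is an isomorphism over the reduced complement of $W$. A presheaf of spaces $F$ on $Sm$ is a Nisnevich sheaf if $F(\emptyset)$ is contractible and
\begin{equation}\label{glue}
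F(Y)\to F(W)\times_{F(f^{-1}W)}F(Y')
\end{equation}
is an equivalence for every distinguished square. We write $Sh$ for the category of these sheaves.

A motivic space is a sheaf for which all the maps $F(Y)\to F(Y\times\A^1)$ are equivalences. Motivic spaces form a full subcategory $\HH(k)\subset Sh$ with a reflection $\Lm$. Limits in both categories are computed valuewise. A section $s\in F(Y)$ has a value $s(y)\in F(k)$ at each $y\in Y(k)$. A section pulled back from $F(k)$ is called constant, and we denote it by the same letter as its value.

\begin{definition}
Let $p:\wt U\to U$ be a morphism in $\HH(k)$. A morphism in $Sh$ is $p$-small if it is a pullback of $p$. A motivic space $F$ belongs to $p$ if $F\to pt$ is $p$-small. It is locally $p$-small if the diagonal $F\to F\times F$ is $p$-small.
\end{definition}

\begin{definition}\label{univ}
The morphism $p$ is univalent if, for all $T\in Sh$ and $f,g:T\to U$, the canonical map from the space of homotopies between $f$ and $g$ to the space of equivalences $f^*\wt U\to g^*\wt U$ over $T$ is an equivalence. It is a univalent universe if, in addition, the morphisms
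$$p\times p:\wt U\times\wt U\to U\times U,\qquad \wt U\to\wt U\times_U\wt U$$
are $p$-small.
\end{definition}

Both spaces in this definition take colimits in $T$ to limits. It is therefore enough to test univalence on connected smooth schemes $T$.

One may equally test it on the objects $T\in\HH(k)$. Indeed, Gepner and Kock prove that a morphism in an accessible locally cartesian localization of a presentable locally cartesian closed $\infty$-category is univalent there if and only if it is univalent in the ambient category. This applies to $\Lm$; see \cite[Introduction and 6.6--6.8]{GK}.

\begin{remark}
Definition \ref{univ} asks for less than a model of type theory provides. Consider a type-theoretic model category that presents $\HH(k)$, and in it a universe in the sense of \cite{V17} that is a univalent fibration between fibrant objects. It defines a univalent morphism of $\HH(k)$ by \cite[Section 7]{GK}. Closure under dependent sums makes $p\times p$ small. Closure under identity types makes a path fibration of $p$, and hence the diagonal of $p$, small. Our results therefore apply to the C-systems defined by such universes.
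\end{remark}

For $s,t\in F(Y)$ let $P(s,t)\to Y$ be the pullback of the diagonal of $F$ along $(s,t)$. The fiber of $P(s,t)(k)$ over $y\in Y(k)$ is the space of paths from $s(y)$ to $t(y)$ in $F(k)$. For $a\in F(k)$ we have $P(a,a)=\Omega_aF$.

\begin{lemma}\label{closure}
Let $p$ be a univalent universe. Then:
\begin{enumerate}
\item if $E\to T$ and $E'\to T$ are $p$-small, so is $E\times_TE'\to T$,
\item a motivic space that belongs to $p$ is locally $p$-small,
\item if $F$ is locally $p$-small, all the morphisms $P(s,t)\to Y$ are $p$-small, and the motivic spaces $P(a,b)$ and $\Omega_a^nF$, for $a,b\in F(k)$, are locally $p$-small,
\item if $p$-small morphisms are also closed under composition and under dependent products along $p$-small morphisms, then $U$ and $\wt U$ are locally $p$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
A pullback of a $p$-small morphism is $p$-small. The morphism in (1) is a pullback of $p\times p$. The diagonal in (2) is a pullback of $\wt U\to\wt U\times_U\wt U$. The first assertion of (3) holds by definition. Applied to $Y=\Spec k$, it shows that $P(a,b)$ belongs to $p$, and the rest of (3) follows from (2) by induction.

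In (4), univalence identifies the diagonal of $U$ with the object of equivalences over $U\times U$. That object classifies maps equipped with a left and a right homotopy inverse. It is formed from $p$ by dependent sums, dependent products and diagonals, so it is $p$-small. The diagonal of $\wt U$ is the composition of $\wt U\to\wt U\times_U\wt U$ with a pullback of the diagonal of $U$.
\end{proof}

\subsection{Small sheaves over a smooth curve}\label{S.curve}

From here to the end of Section \ref{S.real}, $p$ is a univalent universe in $\HH(k)$.

\begin{lemma}\label{point}
Let $C$ be a smooth curve, $c\in C(k)$, and $E\to C$ a $p$-small morphism. Suppose that the fiber of $E(k)$ over each $x\in C(k)\setminus\{c\}$ is empty. Then its fiber over $c$ is empty.
\end{lemma}
\begin{proof}
After replacing $C$ by a neighborhood of $c$, a local parameter gives an \'etale morphism $t:C\to\A^1$ with $t^{-1}(0)=\{c\}$. We obtain a distinguished square
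$$
\begin{CD}
C\setminus\{c\} @>>> C\\
@VVV @VVtV\\
\A^1\setminus\{0\} @>>> \A^1
\end{CD}
$$
Let $\chi\in U(C)$ classify $E$, and choose $d\in C(k)\setminus\{c\}$.

The restriction of $E$ to $C\setminus\{c\}$ has no $k$-points. It therefore has no sections over any nonempty smooth scheme, that is, it is the initial sheaf. The same holds for the fiber $E_d$. Hence, over $C\setminus\{c\}$, both $\chi$ and the constant section $\chi(d)$ classify the initial sheaf. By univalence they are homotopic there.

By (\ref{glue}) there is $\psi\in U(\A^1)$ whose pullback to $C$ is homotopic to $\chi$ and whose restriction to $\A^1\setminus\{0\}$ is homotopic to the constant section $\chi(d)$. Since $U$ is a motivic space, $\psi$ is homotopic to a constant section. Therefore
$$\chi(c)\simeq\psi(0)\simeq\psi(1)\simeq\chi(d).$$
It follows that $E_c$ is equivalent to $E_d$, which has no $k$-points.
\end{proof}

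\begin{lemma}\label{infinite}
Let $F$ be locally $p$-small, $C$ a smooth curve, $s\in F(C)$ and $c\in C(k)$. Then $s(x)\simeq s(c)$ for infinitely many $x\in C(k)$.
\end{lemma}
\begin{proof}
Otherwise remove from $C$ the finitely many such points other than $c$. The $p$-small morphism $P(s,s(c))\to C$ then contradicts Lemma \ref{point}.
\end{proof}

\subsection{The case of $\Gm$ and of projective varieties}\label{S.proj}

\begin{proposition}\label{proj}
Let $X$ be $\Gm$ or a smooth connected projective variety of positive dimension. Then $\Lm X$ is not locally $p$-small.
\end{proposition}
\begin{proof}
Suppose that it is. Assume first that every morphism $\A^1\to X$ is constant, as is the case for $\Gm$. Any morphism $Y\times\A^1\to X$ then agrees on $k$-points with one that factors through $Y$, and is therefore equal to it. Hence $\Lm X=X$. A nonconstant morphism from a smooth connected curve to $X$ has finite fibers, which contradicts Lemma \ref{infinite}.

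In the remaining case $X$ is projective and there is a nonconstant $f:\PP^1\to X$. Choose an ample line bundle $\mathcal L$ on $X$, so that $f^*\mathcal L$ has degree $d>0$. The stack $B\Gm$ of line bundles is a motivic space, because units and Picard groups of smooth schemes are $\A^1$-invariant. Thus $\mathcal L$ defines a morphism $\Lm X\to B\Gm$.

The restrictions of $f$ to the two standard affine lines are homotopic, as sections of $\Lm X$, to constant sections $a$ and $b$. On the intersection of the two lines these homotopies give a section $s\in P(a,b)(\Gm)$. Their images in $B\Gm$ trivialize $f^*\mathcal L$ on the two lines. So the image of $s$ is a transition function of $f^*\mathcal L$, and has the form $u\mapsto\gamma u^{\pm d}$ with $\gamma\in k^\times$.

Consequently $s(u)\simeq s(1)$ implies $u^d=1$. Since $P(a,b)$ is locally $p$-small, this contradicts Lemma \ref{infinite}.
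\end{proof}

\section{Rigidity}

\subsection{Fields of definition and the spaces $G(R)$}\label{S.fields}

Let $K$ be an algebraically closed field and $G$ a functor from smooth $K$-algebras to spaces. Smooth algebras are finitely presented. Therefore $G$ extends uniquely, preserving filtered colimits, to the $K$-algebras $R$ that are filtered colimits of smooth ones. We denote the extension by $R\mapsto G(R)$.

Since $K$ is perfect, these algebras include all extension fields of $K$ and all smooth algebras over such fields. For an algebraically closed $L\supset K$ we write $G_L$ for the restriction of $G$ to smooth $L$-algebras. The extension of $G_L$ is again given by $G$. In particular, a motivic space $F$ has a value $F(L)$ on each field $L\supset k$.

\begin{definition}
A motivic space $F$ is defined over an algebraically closed subfield $K\subset k$, by a functor $G$ as above, if $G_k$ is equivalent to the functor $A\mapsto F(\Spec A)$. It is rigid if $F(k)\to F(L)$ is an equivalence for every algebraically closed $L\supset k$.
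\end{definition}

The base change functor $\HH(K)\to\HH(k)$ is computed by $G\mapsto G_k$; see \cite[Appendix A]{Ho}. So every object in its image is defined over $K$. For example, $\Lm X$ is defined over any algebraically closed field of definition of the smooth scheme $X$.

\begin{lemma}\label{inj}
Let $G$ be as above and $L\supset K$ a field. Then $G(K)\to G(L)$ is injective on $\pi_0$ and on the homotopy groups at every base point.
\end{lemma}
\begin{proof}
The field $L$ is a filtered colimit of nonzero smooth $K$-algebras $A$. Each of them has a $K$-point, so each map $G(K)\to G(A)$ has a retraction. Homotopy sets and groups commute with filtered colimits.
\end{proof}

\subsection{The maps $G(K)\to G(L)$}\label{S.rigid}

\begin{lemma}\label{slope}
Let $K\ne k$ be an algebraically closed subfield of $k$. Let $F$ be locally $p$-small and defined over $K$ by $G$. Let $L$ be an algebraically closed extension of $K$ of transcendence degree one. Then $\pi_0G(K)\to\pi_0G(L)$ is surjective.
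\end{lemma}
\begin{proof}
Suppose that some class is not in the image. Represent it by $s\in G(A)$, where $A\subset L$ is a smooth $K$-subalgebra of dimension one. Put $C=\Spec A$ and choose $c\in C(K)$. After shrinking $C$ there is an \'etale $K$-morphism $t:C\to\A^1_K$ with $t^{-1}(0)=\{c\}$. We also write $s$ for the induced section of $F$ over $C_k$. We claim that, for $x\in C(k)$,
\begin{equation}\label{locus}
s(x)\simeq s(c)\quad\Longrightarrow\quad x\in C(K).
\end{equation}

Indeed, if $x\notin C(K)$, the homomorphism $x:A\to k$ is injective. Since $L$ is algebraic over the fraction field of $A$, it extends to a $K$-embedding $L\to k$. By assumption, $s$ and $s(c)$ have different classes in $\pi_0G(L)$. By Lemma \ref{inj}, applied to $G_L$, their images $s(x)$ and $s(c)$ in $\pi_0G(k)=\pi_0F(k)$ are different. This proves (\ref{locus}).

Choose $\lambda\in k\setminus K$ and set
$$D=\{(x,y)\in C_k\times C_k\mid t(y)=\lambda\,t(x)\}.$$
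This is the preimage of a line under the \'etale morphism $t\times t$, so it is a smooth curve. By Lemma \ref{closure}, the sheaf
$$E=P(pr_1^*s,s(c))\times_DP(pr_2^*s,s(c))$$
is $p$-small over $D$. It has a $k$-point over $(c,c)$.

Suppose that $E$ has a $k$-point over $(x,y)$. By (\ref{locus}), both $t(x)$ and $t(y)$ lie in $K$. Since $\lambda\notin K$, the equation of $D$ forces $t(x)=t(y)=0$, and so $(x,y)=(c,c)$. This contradicts Lemma \ref{point}.
\end{proof}

\begin{proposition}\label{rigid}
Under the assumptions of Theorem \ref{main}, $F$ is rigid.
\end{proposition}
\begin{proof}
Let $F$ be defined by $G$ over $K_0$, where $k$ has infinite transcendence degree over $K_0$. It is enough to show that $G(K_0)\to G(L)$ is an equivalence for every algebraically closed $L\supset K_0$, because this applies both to $k$ and to its extensions.

Such a field is the filtered union of its algebraically closed subfields of finite transcendence degree over $K_0$. Each of these is reached from $K_0$ in finitely many steps of transcendence degree one. It therefore suffices to consider $G(K)\to G(L)$, where $K$ has finite transcendence degree over $K_0$ and $L$ has transcendence degree one over $K$.

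Embed $K$ in $k$ over $K_0$. Then $K\ne k$, and $F$ is defined over $K$ by $G_K$. By Lemmas \ref{inj} and \ref{slope}, the map $G(K)\to G(L)$ is bijective on $\pi_0$.

Let $a\in G(K)$ and $n\ge1$. The space $\Omega_a^nF$ is locally $p$-small by Lemma \ref{closure}(3). It is defined over $K$ by $\Omega_a^nG_K$, because finite limits of spaces commute with filtered colimits. The same two lemmas show that $\pi_n(G(K),a)\to\pi_n(G(L),a)$ is bijective.
\end{proof}

This proves Theorem \ref{main}(1).

\subsection{The morphisms $\kappa_F$ and the $h$-topology}\label{S.h}

Let $Sch$ be the category of separated $k$-schemes of finite type. Its $h$-topology is generated by open coverings and proper surjections \cite{V96}. By de Jong's theorem \cite{dJ}, every integral object of $Sch$ admits a proper, surjective, generically finite morphism from a smooth connected scheme. In particular, the $h$-coverings by smooth schemes define a topology on $Sm$.

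A morphism of presheaves on $Sm$ is an $h$-local equivalence if it induces isomorphisms on the $h$-sheaves associated with $\pi_0$ and with the $\pi_n$ at all local base points. For a presheaf $F$, let $\kappa_F$ be the morphism to $F$ from the constant presheaf with value $F(k)$.

\begin{lemma}\label{hsection}
Let $F$ be a rigid motivic space, $Y\in Sm$ and $s\in F(Y)$. There is an $h$-covering of $Y$ by smooth schemes on each of which $s$ is homotopic to a constant section.
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected. By rigidity, $s$ becomes homotopic to a constant section over an algebraic closure of $k(Y)$. By compatibility with filtered colimits, this already happens over a finite extension $L$ of $k(Y)$.

Apply de Jong's theorem to the normalization of $Y$ in $L$. We get a proper surjection $Y'\to Y$, with $Y'$ smooth and connected and $L\subset k(Y')$. The pullback of $s$ is homotopic to a constant section over $k(Y')$, and hence over a dense open subset of $Y'$. By Lemma \ref{morel}, it is homotopic to that section on each member of an open covering of $Y'$.
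\end{proof}

\begin{proposition}\label{hconst}
If $F$ is a rigid motivic space, then $\kappa_F$ is an $h$-local equivalence.
\end{proposition}
\begin{proof}
For nonempty $Y$, the map $F(k)\to F(Y)$ has a retraction. So $\kappa_F$ induces injections on all the associated homotopy sheaves. It induces a surjection on the sheaves of components by Lemma \ref{hsection}.

The local base points of the constant presheaf are the points $a\in F(k)$. For each of them, $\Omega_a^nF$ is a rigid motivic space. Lemma \ref{hsection}, applied to this space, gives surjectivity on the $n$-th homotopy sheaves.
\end{proof}

This proves Theorem \ref{main}(2).

\subsection{The motive $M(F)$ and the realization $r(F)$}\label{S.real}

Let $DM(k,\Q)$ be the stable $\infty$-category of motives with rational coefficients. Let $M$ be the colimit-preserving extension to presheaves of the functor that sends a smooth scheme to its motive. For $k=\C$, let $r$ be the colimit-preserving extension of the functor that sends $Y$ to the homotopy type of the manifold $Y(\C)$. Both functors factor through $\HH(k)$.

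By Lemma \ref{realizations}, $M$ and $r$ take $h$-local equivalences to equivalences. On the constant presheaf with value $S$, their values are
$$\bigoplus_i H_i(S,\Q)\otimes\Q[i]\qquad\text{and}\qquad S.$$
Applying them to $\kappa_F$ proves parts (3) and (4) of Theorem \ref{main}, and completes its proof.

\begin{corollary}\label{varieties}
Suppose that $k$ has infinite transcendence degree over its prime field. Let $X$ be a smooth connected variety such that $\Lm X$ is locally $p$-small. Then $M(X)\simeq\Q$.
\end{corollary}
\begin{proof}
The variety $X$ is defined over an algebraically closed subfield of finite transcendence degree. By Theorem \ref{main}(3), we have $M(X)\simeq\bigoplus_iV_i\otimes\Q[i]$ for some vector spaces $V_i$.

The rational motivic cohomology of weight zero of a smooth connected scheme is $\Q$, concentrated in degree zero. Applied to $\Spec k$, this identifies $\Hom(M(X),\Q[i])$ with the dual of $V_i$. Applied to $X$, it then gives $V_0\cong\Q$ and $V_i=0$ for $i\ne0$.
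\end{proof}

\begin{corollary}\label{spheres}
Suppose that $k$ has infinite transcendence degree over its prime field. Let $n\ge q\ge1$ and $m\ge1$. None of the motivic spaces
$$S^{n,q}=S^{n-q}\wedge\Gm^{\wedge q},\qquad K(\Z(q),n),\qquad BGL_m,\qquad \Z\times BGL$$
is locally $p$-small. In particular, none of them belongs to $p$.
\end{corollary}
\begin{proof}
These spaces are obtained by base change from the algebraic closure of the prime field; for the Eilenberg--MacLane spaces see \cite{Ho}.

The motive of $S^{n,q}$ has a summand $\Q(q)[n]$. So does the motive of $K(\Z(q),n)$, since its fundamental class restricts to the generator along $S^{n,q}\to K(\Z(q),n)$. The last two motives have a summand $\Q(1)[2]$, given by $\mathcal O(1)$ on $\PP^1$ and the first Chern class.

For $q\ge1$, the object $\Q(q)[n]$ is compact and has no nonzero morphisms to any $\Q[i]$. It is therefore not a summand of a direct sum of such objects. The assertion follows from Theorem \ref{main}(3).
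\end{proof}

\begin{corollary}\label{whole}
Suppose that $p$ satisfies the closure conditions of Lemma \ref{closure}(4), and that $U$ and $\wt U$ are defined over a subfield as in Theorem \ref{main}. Then $p$ is $h$-locally equivalent to the constant morphism with value $\wt U(k)\to U(k)$.
\end{corollary}
\begin{proof}
By Lemma \ref{closure}(4), Theorem \ref{main}(2) applies to $U$ and to $\wt U$. The morphisms $\kappa_F$ are natural in $F$.
\end{proof}

\section{Examples}\label{S.ex}

\subsection{Universes of constant sheaves}

We will use the following standard observation twice.

\begin{lemma}\label{birational}
Let $F$ be a presheaf that takes finite disjoint unions to products and dense open immersions to equivalences. Then $F$ is a Nisnevich sheaf.
\end{lemma}
\begin{proof}
In (\ref{glue}) we may assume that $Y$ is connected. If $W$ is empty, then $f$ is an isomorphism. Otherwise $W$ is dense in $Y$ and $f^{-1}W$ is dense in $Y'$. In both cases two parallel sides of the square are taken to equivalences.
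\end{proof}

\begin{problem}\label{P.const}
Given a space $S$, to construct a univalent universe to which the constant sheaf on $S$ belongs.
\end{problem}

\begin{construction}
For a space $A$, put $cA(Y)=A^{\pi_0(Y)}$. By Lemma \ref{birational} this is a sheaf. It is the sheaf associated with the constant presheaf, and it is $\A^1$-invariant. The functor $c$ preserves limits.

Choose an infinite cardinal that bounds the sizes of $\pi_0S$ and of all homotopy groups of $S$. Let $V$ be the classifying space of the spaces that satisfy this bound, and let $v:\wt V\to V$ be the universal fibration. It is univalent, and both $v\times v$ and the diagonal of $v$ are pullbacks of $v$. The last two properties pass to $p=c(v)$.

For connected $Y$, the sections of $cV$ over $Y$ are the points of $V$. For two such points $A,B$ we have
$$\Map_{/Y}(cA\times Y,cB\times Y)\simeq\Map(A,cB(Y))=\Map(A,B).$$
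Thus $A\mapsto cA\times Y$ is fully faithful, and the univalence of $p$ follows from that of $v$. The sheaf $cS$ is a fiber of $p$. This solves Problem \ref{P.const}.
\end{construction}

\subsection{The universe of $\pi$-finite \'etale sheaves}

\begin{problem}\label{P.etale}
For $k=\C$, to construct a univalent universe that contains a motivic space which is defined over $\overline{\Q}$ and is not a constant Nisnevich sheaf.
\end{problem}

\begin{construction}
A space is $\pi$-finite if it is truncated and has finitely many components and finite homotopy groups. Let $v:\wt V\to V$ be the universal fibration with $\pi$-finite fibers. All components of $V$ and $\wt V$ are $\pi$-finite. Let $e$ be the functor that takes a space to the constant \'etale sheaf on $Sm$, and put $p=e(v)$. Since $e$ preserves finite limits, $p\times p$ and the diagonal of $p$ are $p$-small.

In characteristic zero, the groupoid of finite \'etale covers is $\A^1$-invariant, and so is \'etale cohomology with finite locally constant coefficients \cite[XV]{SGA4}. Induction on the Postnikov tower shows that $eA$ is $\A^1$-invariant for $\pi$-finite $A$. Coproducts of \'etale sheaves are computed valuewise on connected schemes. Hence $p$ lies in $\HH(k)$.

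Let $A$ and $B$ be $\pi$-finite. Since $B$ is truncated, both $\Map(A,B)$ and the internal mapping object from $eA$ to $eB$ can be computed as finite limits, over a sufficiently high finite skeleton of $A$. So $e$ preserves these mapping objects. It then preserves the objects of equivalences, which are finite limits of mapping objects.

The points $(A,B)$ cover $eV\times eV$, so it follows that $p$ is univalent among \'etale sheaves. \'Etale sheafification is left exact. By the theorem of Gepner and Kock recalled in Section \ref{S.def}, $p$ is univalent in $Sh$.

The stack $e(B\Z/2)$ of \'etale double covers belongs to $p$ and is defined over $\overline{\Q}$. It is not a constant Nisnevich sheaf: every double cover of $\Spec\C$ is trivial, while the squaring cover of $\Gm$ is not. This solves Problem \ref{P.etale}.
\end{construction}

\subsection{A universe without a small field of definition}

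\begin{problem}\label{P.wild}
To construct a univalent universe $p$ whose base $U$ is locally $p$-small and is not rigid.
\end{problem}

\begin{construction}
Let $C$ be an elliptic curve. We first choose a subset $Z\subset C(k)$ with the following property:
\begin{quote}
$(*)$ for every smooth connected $Y$, all pairwise distinct nonconstant morphisms $g_1,\dots,g_n:Y\to C$, and every $I\subset\{1,\dots,n\}$, there is $y\in Y(k)$ with $\{i\mid g_i(y)\in Z\}=I$.
\end{quote}
Up to isomorphism there are $|k|$ such requirements. We meet them by an induction of length $|k|$. At each stage, membership in $Z$ has been decided for fewer than $|k|$ points. The set $Y(k)$ is not covered by fewer than $|k|$ proper closed subvarieties. So we can choose $y$ for which the $g_i(y)$ are distinct and undecided, and decide them according to $I$.

Let $U(Y)$ be the set of subsets of $Y(k)$ that are, on each component $Y_0$, finite Boolean combinations of sets $g^{-1}(Z)$ with $g:Y_0\to C$. Preimages make $U$ a presheaf. By $(*)$, for connected $Y$ the Boolean algebra $U(Y)$ is free on the set of nonconstant morphisms $Y\to C$.

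A morphism to an elliptic curve extends uniquely from a dense open subset of a smooth scheme. Also, every morphism $Y\times\A^1\to C$ factors uniquely through $Y$. Hence $U$ is $\A^1$-invariant and satisfies the assumptions of Lemma \ref{birational}, so it is a motivic space.

Let $p:pt\to U$ select the subset $Y(k)$. Its pullback along $A\in U(Y)$ is the subsheaf $[A]\subset Y$ of the morphisms that send all $k$-points into $A$. Since $[A](k)=A$, the space of equivalences $[A]\to[B]$ over $Y$ is contractible if $A=B$ and empty otherwise. So $p$ is univalent.

The morphism $p\times p$ is classified by $(A,B)\mapsto A\cap B$. The diagonal of $p$ is the identity of $pt$, which is classified by $p$. The diagonal of $U$ is classified by the complement of the symmetric difference. Thus $p$ is a univalent universe and $U$ is locally $p$-small.

Finally, $U(k)$ has two elements. The section $Z\in U(C)$ remains different from both after pullback along any dominant morphism, by $(*)$. It therefore gives a third element of $U(\overline{k(C)})$. This solves Problem \ref{P.wild}.
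\end{construction}

\section{Appendices}

The results of this section are known. We state them in the form in which they are used above.

\subsection{Sections that are constant on a dense open subset}

The next lemma and its proof are due to Morel \cite[Section 6.1]{Mo}.

\begin{lemma}\label{morel}
Let $F$ be a motivic space, $Y$ a smooth connected scheme, $s\in F(Y)$ and $b\in F(k)$. If $s$ is homotopic to the constant section $b$ on a dense open subset $W$, then it is homotopic to $b$ on a Zariski neighborhood of every point of $Y$.
\end{lemma}
\begin{proof}
Let $Z=Y\setminus W$ and $y\in Z$. We use Gabber's presentation theorem \cite[Theorem 3.1.1]{CHK}, which applies because $k$ is infinite. After replacing $Y$ by a neighborhood of $y$, it gives a smooth scheme $V$ and an \'etale morphism $\varphi:Y\to\A^1_V$ such that $Z$ is finite over $V$, $\varphi|_Z$ is a closed immersion, and $\varphi^{-1}(\varphi(Z))=Z$.

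Then $\varphi(Z)$ is closed in $\PP^1_V$ and does not meet the section $\infty$. Its complement and the morphism $Y\to\PP^1_V$ form a distinguished square. So $b$ and $s$ glue to a section $s'\in F(\PP^1_V)$.

By $\A^1$-invariance on the chart that contains $\infty$, the restriction of $s'$ to the section $1$ is homotopic to $b$. By $\A^1$-invariance on the other chart, $s'$ is homotopic to $b$ on $\A^1_V$. Pulling back along $\varphi$ gives the assertion.
\end{proof}

\subsection{Realizations and $h$-local equivalences}

\begin{lemma}\label{realizations}
The functor $M$, and for $k=\C$ the functor $r$, take $h$-local equivalences of presheaves on $Sm$ to equivalences.
\end{lemma}
\begin{proof}
Let $R$ be a presheaf on $Sch$ that satisfies descent for $h$-hypercoverings. A hypercovering in $Sm$ is also one in $Sch$, because its lifting conditions can be tested after an $h$-covering by smooth schemes. Thus $R|_{Sm}$ satisfies descent for all hypercoverings. By the main theorem of \cite{DHI}, the functor $\Map(-,R|_{Sm})$ inverts $h$-local equivalences.

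By the Yoneda lemma it remains to extend to such an $R$ each of the presheaves
$$Y\mapsto\Map(M(Y),N),\qquad Y\mapsto\Map(Y(\C),S),$$
where $N$ is a rational motive and $S$ is a space.

The category $DM(k,\Q)$ is equivalent to that of Beilinson motives over $k$ \cite[Theorem 16.1.4]{CD}. The first presheaf therefore extends by sending $f:X\to\Spec k$ to the mapping space from the unit to $f^*N$ in Beilinson motives over $X$. This extension satisfies descent for $h$-hypercoverings by \cite[Theorem 14.3.4]{CD}.

The second presheaf extends by the same formula. Since $S$ is the limit of its Postnikov tower, we may assume that $S$ is truncated. The value on $X$ is the space of sections of the constant sheaf $S$ on the topological space $X(\C)$ \cite[Section 7.1]{HTT}, so descent holds for open coverings.

Let $f_\bullet$ be the \v{C}ech nerve of a proper surjection onto $X$. We need the map of truncated sheaves $S\to\operatorname{Tot}(f_{\bullet*}S)$ on $X(\C)$ to be an equivalence. This can be checked on stalks, which commute with totalizations of uniformly truncated objects. Proper base change \cite[Corollary 7.3.1.18]{HTT} reduces the question to the case where $X$ is a point, and there the surjection has a section.

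The presheaf is therefore an $h$-sheaf. Being truncated, it satisfies descent for hypercoverings \cite[Section 6.5]{HTT}.
\end{proof}

\end{document}
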